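\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\m}{\mathfrak m}
\newcommand{\cpl}{\mathrm{Cpl}}
\newcommand{\TCD}{\mathsf{TCD}^e_p(K,N)}
\newcommand{\wTCD}{\mathsf{wTCD}^e_p(K,N)}
\newcommand{\TMCP}{\mathsf{TMCP}^e_p(K,N)}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Braun and S\"amann introduced intrinsic, distortion and box convergence of measured Lorentzian spaces and conjectured that these notions are equivalent. We settle this conjecture. Intrinsic and distortion convergence always coincide. Box convergence is strictly stronger, and we characterize the limits at which it agrees with the other two. For a class of limits that contains all globally hyperbolic spacetimes with a fully supported probability measure, the three notions are moreover equivalent to weak convergence after embedding the whole sequence into one Lorentzian space. As an application, we obtain the stability of timelike Ricci curvature bounds at such limits from the convergence in law of sampled time separation matrices.

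\medskip
\noindent\emph{keywords:} Lorentzian metric measure spaces; Gromov-weak convergence; box distance; timelike curvature-dimension condition
\end{abstract}

\title{On the convergence of measured Lorentzian spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec:intro}

In a metric space, the distance of two points changes little when they are replaced by points at small distance from them. The time separation of a Lorentzian space has no such stability built in, since it vanishes on many pairs of points that are far apart. This matters as soon as one wants to pass from statistical to uniform information about a space.

For metric measure spaces this passage is well understood. Convergence in law of sampled distance matrices, convergence in the distortion and box distances, and weak convergence after isometric embedding into a common space are all equivalent, see Gromov \cite{Gr99}, Greven--Pfaffelhuber--Winter \cite{GPW09}, L\"ohr \cite{Lo13}, Gigli--Mondino--Savar\'e \cite{GMS15} and Sturm \cite{St23}. Braun--S\"amann \cite{BS25} introduced Lorentzian versions of the first three notions, proved that they form a hierarchy, and conjectured that they are equivalent \cite[\S1.2]{BS25}. They also point out that common embeddings, on which the convergence of Cavalletti--Mondino \cite{CM24} is based, appear hard to construct.

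In this paper we determine exactly at which limits the conjecture holds, and we construct common embeddings. Our substitute for the triangle inequality is a squeezing argument: a point in the past of $x$ bounds $\tau(x,y)$ from above, a point between $x$ and $y$ bounds it from below, and compactness makes these bounds uniform.

\subsection{Lorentzian measure spaces}

\begin{definition}[Lorentzian measure space]
A \emph{Lorentzian space} is a Polish space $X$ with a continuous function $\tau\colon X\times X\to[0,\infty)$ such that
\begin{equation}\label{eq:rti}
\tau(x,z)\ge\tau(x,y)+\tau(y,z)\qquad\text{whenever }x\ll y\ll z,
\end{equation}
where $x\ll y$ stands for $\tau(x,y)>0$. A \emph{Lorentzian measure space} $\X=(X,\tau,\m)$ is a Lorentzian space with a Borel probability $\m$.
\end{definition}

By \eqref{eq:rti}, $\tau$ vanishes on the diagonal and $x\ll y$ excludes $y\ll x$. We write $I^+(x):=\{y: x\ll y\}$ and $I^-(x):=\{y:y\ll x\}$ for the future and the past of $x$.

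The spaces of \cite{BS25} are the bounded Lorentzian metric spaces of Minguzzi--Suhr \cite{MS24} equipped with a probability. They are Lorentzian measure spaces in which, additionally, $\tau$ distinguishes points and the sets $\{\tau\ge\epsilon\}$, $\epsilon>0$, are compact. A finite Lorentzian measure space becomes one of these after identifying indistinguishable points, which does not affect the notions (I), (D) and (B) below. Hence Theorems \ref{thm:distortion} and \ref{thm:box} also hold verbatim within the class of \cite{BS25}.

\subsection{Modes of convergence}

Throughout, $\X_n=(X_n,\tau_n,\m_n)$, $n\in\N$, and $\X=(X,\tau,\m)$ are Lorentzian measure spaces, and $\cpl$ denotes the set of couplings. We compare four notions of convergence of $\X_n$ to $\X$. The first three are those of \cite{BS25}.

\begin{enumerate}
\item[(I)] \emph{Intrinsic convergence.} For each $k\in\N$, the law of the matrix $(\tau_n(x_i,x_j))_{i,j=1}^k$ under $\m_n^{\otimes k}$ converges weakly to the law of $(\tau(x_i,x_j))_{i,j=1}^k$ under $\m^{\otimes k}$.

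\item[(D)] \emph{Distortion convergence.} There are $\pi_n\in\cpl(\m_n,\m)$ such that, for all $\epsilon>0$,
\[
\pi_n^{\otimes2}\big\{((u,x),(v,y)):|\tau_n(u,v)-\tau(x,y)|>\epsilon\big\}\to0.
\]

\item[(B)] \emph{Box convergence.} For $R\subseteq X_n\times X$ let
\[
\dis R:=\sup\big\{|\tau_n(u,v)-\tau(x,y)|:(u,x),(v,y)\in R\big\}.
\]
The distortion of a map is that of its graph. An \emph{$\epsilon$-matching} consists of $\pi\in\cpl(\m_n,\m)$ and a Borel set $R$ with $\pi(R)\ge1-\epsilon$ and $\dis R\le\epsilon$. Box convergence means that there are $\epsilon_n$-matchings of $\X_n$ and $\X$ with $\epsilon_n\to0$.

\item[(E)] \emph{Extrinsic convergence.} There are a Lorentzian space $Z$ and topological embeddings $\iota_n\colon X_n\to Z$ and $\iota\colon X\to Z$ that preserve the time separations, such that $(\iota_n)_\#\m_n\to\iota_\#\m$ weakly.
\end{enumerate}

The box distance is usually written in terms of parametrizations $\psi_n,\psi$ of $\m_n,\m$ by $[0,1]$ and a set $A\subseteq[0,1]$ of large measure. To obtain a matching, let $\pi$ be the law of $(\psi_n,\psi)$ and $R$ the closure of $(\psi_n,\psi)(A)$. To go back, parametrize $\pi$.

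The notion (E) is modelled on \cite{CM24}, but we do not ask $Z$ to be geodesic or to carry a causal relation. Other approaches to measured convergence, which we do not discuss, rely on nets of causal diamonds \cite{MoSa25} or on auxiliary metrics \cite{Ket26}.

\begin{remark}\label{rem:hierarchy}
We have (B) $\Rightarrow$ (D) $\Rightarrow$ (I), cf.\ \cite[Theorem 1.4]{BS25}. The first implication is immediate. For the second, sample $k$ points from $\pi_n$ and take a union bound. Also (E) $\Rightarrow$ (I), because the time separation of $Z$ is continuous.
\end{remark}

\subsection{Characterizations of intrinsic convergence}

One half of the conjecture holds without any assumption.

\begin{theorem}\label{thm:distortion}
Intrinsic convergence and distortion convergence are equivalent.
\end{theorem}

This is a counterpart of the fact that convergence to a $\{0,1\}$-valued graphon improves to $L^1$-convergence, see Lov\'asz--Szegedy \cite{LS10} and Janson \cite{Ja13}; for limits of graphs with general edge weights see \cite{ADW23}. We give a direct proof. Like Vershik's proof of the reconstruction theorem in \cite{Gr99}, it uses sampled points as coordinates.

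The other half is false, as the standard examples of order theory show. Let $X=\{a,b\}$ with $\tau(a,b)=1$, and $X_n=\{a_1,b_1,\dots,a_n,b_n\}$ with $\tau_n(a_i,b_j)=1$ for $i\ne j$. All other time separations are zero and the measures are uniform. The obvious couplings give (D). Suppose that there is an $\epsilon$-matching with $\epsilon<1/2$. It preserves time separations exactly, and both $a$ and $b$ have partners. Thus only points $a_i$ are matched to $a$ and only points $b_j$ to $b$. As more than half of $X_n$ is matched, so are $a_i$ and $b_i$ for some $i$, contradicting $\tau_n(a_i,b_i)=0$.

In this example $\tau(a,b)$ can be changed without violating \eqref{eq:rti}. The next definition excludes this freedom.

\begin{definition}[Pinned space]\label{def:pinned}
For $x,y\in X$ set
\begin{align*}
\tau_-(x,y)&:=\sup\{\tau(x,z)+\tau(z,y):x\ll z\ll y\},\\
\tau_+(x,y)&:=0\vee\inf\Big(\{\tau(z,y)-\tau(z,x):z\ll x\}\cup\{\tau(x,z)-\tau(y,z):y\ll z\}\Big),
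\end{align*}
where $z$ ranges over $\spt\m$, $\sup\emptyset:=0$ and $\inf\emptyset:=\infty$. We call $\X$ \emph{pinned} if there is a Borel set $X_0$ with $\m(X_0)=1$ such that $\tau_-=\tau_+$ on $X_0\times X_0$.
\end{definition}

By \eqref{eq:rti} we always have $\tau_-\le\tau\le\tau_+$. The function $\tau_-$ is lower and $\tau_+$ is upper semicontinuous. Note that equality is required on a product set, and not merely $\m^{\otimes2}$-almost everywhere.

\begin{theorem}\label{thm:box}
For a Lorentzian measure space $\X$ the following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $\X$ is pinned.
\item Every sequence that converges intrinsically to $\X$ box-converges to $\X$.
\item Every sequence of finite spaces that converges intrinsically to $\X$ box-converges to $\X$.
\end{enumerate}
\end{theorem}

No finite space is pinned, so the conjecture fails at every finite limit. On the other hand, it holds in a strengthened form at the limits of main geometric interest.

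\begin{definition}[Gapless space]
We call $\X$ \emph{gapless} if
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $\spt\m=X$;
\item\label{G2} $x\in\overline{I^+(x)}$ whenever $I^+(x)\ne\emptyset$, and $x\in\overline{I^-(x)}$ whenever $I^-(x)\ne\emptyset$;
\item\label{G3} there is a Borel set $X_0$ with $\m(X_0)=1$ whose points have non-empty past and future, and on which $x\mapsto(\tau(x,\cdot),\tau(\cdot,x))$ is injective.
\end{enumerate}
\end{definition}

Examples are globally hyperbolic spacetimes with a fully supported probability, and closures of chronological diamonds in them with normalized volume. In a nonsmooth space, \ref{G2} holds as soon as any two points $x\ll y$ are joined by a continuous curve $\gamma$ with $\gamma_s\ll\gamma_t$ for $s<t$.

\begin{theorem}[The four notions agree]\label{thm:all}
If $\X$ is gapless, then it is pinned, and {\rm(I)}, {\rm(D)}, {\rm(B)} and {\rm(E)} are equivalent for every sequence $(\X_n)_{n\in\N}$.
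\end{theorem}

Nothing is assumed about the spaces $\X_n$. In particular they may be discrete, and no covering or doubling condition is needed.

\subsection{Stability of timelike Ricci curvature bounds}

We recall the conditions of Cavalletti--Mondino \cite{CM24} in their integrated form. A \emph{causal relation} on $\X$ is a closed preorder $\le$ that contains $\ll$ and for which the inequality in \eqref{eq:rti} holds whenever $x\le y\le z$. A coupling is \emph{causal} resp.\ \emph{timelike} if it is concentrated on $\le$ resp.\ $\ll$. For bounded $\tau$ and $p\in(0,1)$ let
\[
\ell_p(\mu,\nu):=\sup\Big\{\Big(\int\tau^p\,d\gamma\Big)^{1/p}:\gamma\in\cpl(\mu,\nu)\text{ causal}\Big\},
\]
with value $-\infty$ if there is no causal coupling. Otherwise maximizers exist, and they are called \emph{optimal}. The function $\ell_p$ satisfies the reverse triangle inequality \cite{CM24}. Following McCann \cite{Mc20}, a \emph{geodesic} is a family $(\mu_t)_{t\in[0,1]}$ of probabilities with
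\[
\ell_p(\mu_s,\mu_t)=(t-s)\,\ell_p(\mu_0,\mu_1)>0,\qquad 0\le s<t\le1.
\]
The geodesics of \cite{CM24} are additionally represented by measures on curves; see Remark \ref{rem:lift} for this point.

Fix $K\in\R$ and $N\in(0,\infty)$, and set $U(\mu):=\exp(-\Ent(\mu|\m)/N)$, where $\Ent$ is the relative entropy. Let $\mathfrak s$ solve $\mathfrak s''+\frac KN\mathfrak s=0$ with $\mathfrak s(0)=0$ and $\mathfrak s'(0)=1$. For $\theta>0$ put $\sigma_t(\theta):=\mathfrak s(t\theta)/\mathfrak s(\theta)$ if $K\theta^2<N\pi^2$, and $\sigma_t(\theta):=\infty$ otherwise. We call a pair $(\mu_0,\mu_1)$ \emph{convex} if it has a timelike optimal coupling $\gamma$ and is joined by a geodesic such that
\begin{equation}\label{eq:tcd}
U(\mu_t)\ge\sigma_{1-t}(\theta)\,U(\mu_0)+\sigma_t(\theta)\,U(\mu_1),\qquad t\in(0,1),\quad\theta:=\|\tau\|_{L^2(\gamma)}.
\end{equation}
Here $\infty\cdot0:=0$. The space $\X$ satisfies
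\begin{itemize}
\item $\TCD$ if every pair of finite entropy that has a timelike optimal coupling is convex;
\item $\wTCD$ if every pair of finite entropy that has optimal couplings, all of them timelike, is convex (this includes the strongly timelike $p$-dualisable pairs of \cite{CM24});
\item $\TMCP$ if $(\mu_0,\delta_o)$ is convex whenever $\mu_0$ has finite entropy and $\mu_0(I^-(o))=1$.
\end{itemize}

\begin{theorem}\label{thm:stability}
Let $\X_n$ and $\X$ carry causal relations, let $\sup_n\sup\tau_n<\infty$, and let $\X_n$ converge intrinsically to the gapless space $\X$. If all $\X_n$ satisfy $\TCD$, then $\X$ satisfies $\wTCD$. If all $\X_n$ satisfy $\TMCP$, then so does $\X$.
\end{theorem}

Earlier stability theorems assume embeddings into a common Lorentzian geodesic space \cite{CM24,Br23}, locally uniform convergence of Lorentzian metrics \cite{MRS26}, or Gromov--Hausdorff convergence of auxiliary metrics together with uniform convergence of the time separations \cite{Ket26}. They allow for infinite reference measures, which we do not treat. In Theorem \ref{thm:stability} the convergence involves neither the topologies nor the causal relations of the spaces. It only sees independent pairs of points, whereas optimal couplings are typically singular with respect to $\m^{\otimes2}$.

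\section{Proofs}

We will use twice the following integrated version of the distinction metric of \cite{MS24}:
\[
D(x,x'):=\int1\wedge\big(|\tau(x,z)-\tau(x',z)|+|\tau(z,x)-\tau(z,x')|\big)\,\m(dz).
\]
We write $D_n$ for the corresponding function on $X_n$.

\begin{lemma}\label{lem:D}
$D$ is a continuous pseudometric, and $D(x,x')=0$ if and only if $\tau(x,\cdot)=\tau(x',\cdot)$ and $\tau(\cdot,x)=\tau(\cdot,x')$ on $\spt\m$. If $(\pi,R)$ is an $\epsilon$-matching of $\X_n$ and $\X$, then
\[
|D_n(u,u')-D(x,x')|\le5\epsilon\qquad\text{for all }(u,x),(u',x')\in R.
\]
\end{lemma}

\begin{proof}
The first part follows from dominated convergence and continuity of $\tau$. For the second, write both terms as integrals against $\pi$. The integrands differ by at most $4\epsilon$ on $R$ and by at most $1$ elsewhere.
\end{proof}

\subsection{From samples to couplings}

Put $w:=\tau/(1+\tau)$. For $a=(a_1,\dots,a_k)\in X^k$ and $x\in X$ let
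\[
A(a):=(w(a_i,a_j))_{i,j=1}^k,\qquad\Phi_a(x):=(w(x,a_i),w(a_i,x))_{i=1}^k.
\]
Given a continuous function $G\colon[0,1]^{k\times k}\times[0,1]^{2k}\times[0,1]^{2k}\to[0,1]$, we consider the error
\[
e(a):=\iint\big|w(x,y)-G(A(a),\Phi_a(x),\Phi_a(y))\big|\,\m(dx)\,\m(dy).
\]

\begin{lemma}\label{lem:anchors}
For each $\epsilon>0$ there are $k$ and $G$ with $\int e\,d\m^{\otimes k}<\epsilon$.
\end{lemma}

\begin{proof}
The operator $W$ on $L^2(\m)$ with kernel $w$ is Hilbert--Schmidt and has norm at most one. By the singular value decomposition, $(I-WW^*)^jW\to0$ in Hilbert--Schmidt norm. Hence $w$ is an $L^2(\m^{\otimes2})$-limit of finite linear combinations of the kernels $w_r$ of $(WW^*)^rW$, $r\ge1$, which are
\[
w_r(x,y)=\int w(x,z_1)w(z_2,z_1)w(z_2,z_3)\cdots w(z_{2r},z_{2r-1})w(z_{2r},y)\,\m^{\otimes2r}(dz).
\]
Fix a combination within distance $\epsilon/2$ of $w$. In each $w_r$ that occurs, replace the integral by the average over $\lfloor k/2r\rfloor$ disjoint blocks of $2r$ coordinates of $a$. The result is a polynomial in $A(a),\Phi_a(x),\Phi_a(y)$, and by independence of the blocks its distance to $w_r$ in $L^2(\m^{\otimes(k+2)})$ is at most $\lfloor k/2r\rfloor^{-1/2}$. Take $k$ large and truncate the resulting polynomial to $[0,1]$.
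\end{proof}

\begin{proposition}\label{prop:ID}
Intrinsic convergence implies distortion convergence.
\end{proposition}

\begin{proof}
Fix $\epsilon>0$ and take $k,G$ from Lemma \ref{lem:anchors}. Define $w_n,A_n,\Phi^n,e_n$ for $\X_n$ with the same $k$ and $G$; from now on $w_n$ stands for $\tau_n/(1+\tau_n)$. The map
\[
\Sigma(a):=\big(A(a),(\Phi_a)_\#\m,e(a)\big)
\]
and its analogues $\Sigma_n$ take values in the compact metrizable space $[0,1]^{k\times k}\times\mathcal P([0,1]^{2k})\times[0,1]$. By the Stone--Weierstrass theorem, the functions
\[
(A,\nu,t)\mapsto g(A)\,t^j\prod_{i=1}^l\int g_i\,d\nu,\qquad j,l\ge0,\quad g,g_i\text{ continuous},
\]
span a dense subspace of the continuous functions on this space. The expectation of such a function of $\Sigma_n$ under $\m_n^{\otimes k}$ is the expectation of a fixed bounded continuous function of the time separation matrix of $k+2j+l$ independent points. Therefore (I) implies that $\Sigma_n$ converges in law to $\Sigma$.

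Choose $a$ such that $e(a)<\epsilon$ and $\Sigma(a)$ lies in the support of the law of $\Sigma$. The portmanteau theorem yields $a^n\in X_n^k$ with $\Sigma_n(a^n)\to\Sigma(a)$. In particular, $(\Phi^n_{a^n})_\#\m_n\to(\Phi_a)_\#\m$. By the gluing lemma there are $\pi_n\in\cpl(\m_n,\m)$ with
\[
\int|\Phi^n_{a^n}(u)-\Phi_a(x)|\,\pi_n(du,dx)\to0.
\]
Since $G$ is uniformly continuous and $A_n(a^n)\to A(a)$, we get
\[
\limsup_n\iint|w_n(u,v)-w(x,y)|\,\pi_n(du,dx)\,\pi_n(dv,dy)\le\lim_ne_n(a^n)+e(a)<2\epsilon.
\]
A diagonal argument gives couplings for which this integral tends to zero. They satisfy (D), because the law of $w(x,y)$ is a fixed probability on $[0,1)$ and $t\mapsto t/(1-t)$ is continuous on $[0,1)$.
\end{proof}

\subsection{Properties of pinned spaces}

\begin{proposition}\label{prop:sufficient}
If $\X$ is pinned, then {\rm(D)} implies {\rm(B)}.
\end{proposition}

\begin{proof}
Fix $\epsilon>0$ and a compact set $M\subseteq X_0$ with $\m(M)>1-\epsilon$. For $\delta\ge0$ and $x,y\in X$ let $L_\delta(x,y)$ be the set of $z$ with
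\[
\tau(x,z)>\delta,\qquad\tau(z,y)>\delta,\qquad\tau(x,z)+\tau(z,y)>\tau(x,y)-\epsilon,
\]
and let $V_\delta(x,y)$ be the set of $z$ that satisfy one of
\begin{align}
\tau(z,x)&>\delta\quad\text{and}\quad\tau(z,y)-\tau(z,x)<\tau(x,y)+\epsilon,\label{eq:past}\\
\tau(y,z)&>\delta\quad\text{and}\quad\tau(x,z)-\tau(y,z)<\tau(x,y)+\epsilon.\label{eq:future}
\end{align}
All these conditions are open in $(x,y,z)$. By Fatou's lemma, the set
\[
O_\delta:=\{\m(V_\delta)>2\delta\}\cap\big(\{\tau<\epsilon\}\cup\{\m(L_\delta)>2\delta\}\big)\subseteq X\times X
\]
is open, and it increases as $\delta\downarrow0$. On $M\times M$ we have $\tau_-=\tau=\tau_+$. There the open set $V_0(x,y)$ meets $\spt\m$, and so does $L_0(x,y)$ unless $\tau(x,y)=0$. Hence the sets $O_\delta$, $\delta>0$, cover $M\times M$, and by compactness $M\times M\subseteq O_\delta$ for some $\delta\in(0,\epsilon)$.

Let $\pi_n$ be as in (D). Call $(c,z)\in X_n\times X$ \emph{bad} for $(u,x)$ if
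\[
|\tau_n(u,c)-\tau(x,z)|>\delta\quad\text{or}\quad|\tau_n(c,u)-\tau(z,x)|>\delta.
\]
Let $R_n$ consist of those $(u,x)\in X_n\times M$ whose bad points have $\pi_n$-measure at most $\delta$. By Markov's inequality, $\pi_n(R_n)\to\m(M)$.

Take $(u,x),(v,y)\in R_n$. Since $\m(V_\delta(x,y))>2\delta$, some $(c,z)$ with $z\in V_\delta(x,y)$ is bad for neither of them. If \eqref{eq:past} holds, then $c\ll u$, so that either $\tau_n(u,v)=0$ or
\[
\tau_n(u,v)\le\tau_n(c,v)-\tau_n(c,u)\le\tau(x,y)+\epsilon+2\delta.
\]
The case \eqref{eq:future} is symmetric. If $\tau(x,y)\ge\epsilon$, we can also find such a pair $(c,z)$ with $z\in L_\delta(x,y)$. Then $u\ll c\ll v$ and
\[
\tau_n(u,v)\ge\tau_n(u,c)+\tau_n(c,v)\ge\tau(x,y)-\epsilon-2\delta.
\]
The resulting lower bound is trivial if $\tau(x,y)<\epsilon$. Thus $(\pi_n,R_n)$ is a $3\epsilon$-matching for all large $n$.
\end{proof}

For the converse we need a consequence of Kellerer's duality theorem \cite{Kel84}, see also \cite{BGMS09}: \emph{if a Borel set $B\subseteq X\times X$ is null for every $\rho\in\cpl(\m,\m)$, then $B$ is disjoint from $X_0\times X_0$ for some Borel set $X_0$ with $\m(X_0)=1$.}

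\begin{lemma}\label{lem:freedom}
If $\X$ is not pinned, then there are $\rho\in\cpl(\m,\m)$ and a Borel function $\vartheta\colon X\times X\to[0,\infty)$ such that
\[
\tau_-\le\vartheta\le\tau_+,\qquad\vartheta(x,y)\,\tau(y,x)=0\ \text{ for all }x,y,\qquad\rho(\vartheta\ne\tau)>0.
\]
\end{lemma}

\begin{proof}
The first two properties hold for $\vartheta_1:=\tau_-$ and for
\[
\vartheta_2(x,y):=\big(\tau_+(x,y)\wedge(\tau(x,y)+1)\big)\mathbf 1_{\{\tau(y,x)=0\}}.
\]
Suppose that the third fails for both functions and every $\rho$. By Kellerer's theorem, $\vartheta_1=\vartheta_2=\tau$ on $X_0\times X_0$ for some $X_0$ of full measure. Let $x,y\in X_0$. If $\tau(y,x)=0$, this gives $\tau_-(x,y)=\tau_+(x,y)$. Otherwise $\tau_-(y,x)>0$, so there is $z\in\spt\m$ with $y\ll z\ll x$. Then $\tau(z,y)=0$, whence $\tau_+(x,y)=0=\tau_-(x,y)$. Thus $\X$ is pinned.
\end{proof}

\begin{proposition}\label{prop:necessary}
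If $\X$ is not pinned, then there are finite spaces $\X_n$ for which {\rm(I)} holds and {\rm(B)} fails.
\end{proposition}

\begin{proof}
Take $\rho,\vartheta$ from Lemma \ref{lem:freedom}. Choose $\eta>0$ and a compact set $C\subseteq(\spt\m)^2$ such that $|\vartheta-\tau|\ge\eta$ on $C$ and $\kappa:=\rho(C)>0$. By the law of large numbers there is a sequence $(x_i,y_i)$ in $(\spt\m)^2$ whose empirical measures converge weakly to $\rho$ and which visits $C$ with asymptotic frequency $\kappa$.

Let $X_n:=\{1,\dots,n\}\times\{0,1\}$ carry the uniform measure $\m_n$, and put $q(i,0):=x_i$, $q(i,1):=y_i$. We define $\tau_n(u,v):=\tau(qu,qv)$, except on the $n$ pairs
\[
\tau_n((i,0),(i,1)):=\vartheta(x_i,y_i).
\]
To verify \eqref{eq:rti}, let $u\ll v\ll w$ in $X_n$. These points are distinct, because $\vartheta(x,y)\tau(y,x)=0$. Hence at most one of the pairs $(u,v)$, $(v,w)$, $(u,w)$ is exceptional. If it is $(u,w)$, then
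\[
\tau_n(u,w)\ge\tau_-(qu,qw)\ge\tau(qu,qv)+\tau(qv,qw).
\]
If it is $(u,v)$, then
\[
0<\tau_n(u,v)\le\tau_+(qu,qv)\le0\vee\big(\tau(qu,qw)-\tau(qv,qw)\big).
\]
The case $(v,w)$ is symmetric. So $\X_n$ is a Lorentzian measure space. Moreover $q_\#\m_n\to\m$ weakly, and $k$ independent points contain an exceptional pair with probability at most $k^2/n$. This proves (I).

Assume that there are $\epsilon_n$-matchings $(\pi_n,R_n)$ with $\epsilon_n\to0$. Take a compact set $M\subseteq\spt\m$ with $\m(M)>1-\kappa/4$. At most $2n(\kappa/4+\epsilon_n)$ points of $X_n$ have no $R_n$-partner in $M$. Hence there are at least $(\kappa/2-o(1))n$ indices $i\le n$ such that $(x_i,y_i)\in C$ and both $(i,0)$ and $(i,1)$ have partners in $M$. As $C$ is compact, along a subsequence we can choose two such indices $i_n\ne j_n$ for which $(x_{i_n},y_{i_n})$ and $(x_{j_n},y_{j_n})$ converge to the same limit.

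Let $a_n,b_n,b_n'\in M$ be partners of $(i_n,0),(i_n,1),(j_n,1)$. We may assume that they converge to $a,b,b'\in M$. Then
\begin{equation}\label{eq:gap}
|\tau(a,b)-\tau(a,b')|=\lim_n|\vartheta(x_{i_n},y_{i_n})-\tau(x_{i_n},y_{j_n})|\ge\eta.
\end{equation}
On the other hand, $D_n((i_n,1),(j_n,1))$ is at most
\[
\frac1n+\int1\wedge\big(|\tau(y_{i_n},z)-\tau(y_{j_n},z)|+|\tau(z,y_{i_n})-\tau(z,y_{j_n})|\big)\,q_\#\m_n(dz).
\]
This tends to zero, since the integrand does so uniformly on compact sets and the measures are tight. Lemma \ref{lem:D} gives $D(b,b')=0$, and therefore $\tau(a,b)=\tau(a,b')$, which contradicts \eqref{eq:gap}.
\end{proof}

\subsection{Lorentzian gluing}

In this subsection $\X$ is gapless and (B) holds. We construct the space $Z$ in (E). The first step is to replace matchings by maps.

\begin{lemma}\label{lem:maps}
There are non-empty compact sets $S_n\subseteq X_n$ and continuous maps $f_n\colon S_n\to X$ such that $\m_n(S_n)\to1$, $\dis f_n\to0$ and $(f_n)_\#(\m_n|_{S_n})\to\m$ weakly.
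\end{lemma}

\begin{proof}
Let $d$ metrize $X$. Fix $\epsilon>0$ and a compact subset $M$ of the set $X_0$ in \ref{G3} with $\m(M)>1-\epsilon$. By Lemma \ref{lem:D}, \ref{G1} and \ref{G3}, $D$ induces on $M$ a Hausdorff topology that is coarser than the given compact one. The two topologies thus agree, and there is $\delta>0$ such that $D<\delta$ implies $d<\epsilon$ on $M\times M$.

Let $(\pi_n,R_n)$ be $\epsilon_n$-matchings with $\epsilon_n\to0$. For large $n$ we have $5\epsilon_n<\delta$, and there is a compact set $R_n'\subseteq R_n\cap(X_n\times M)$ with $\pi_n(R_n')>1-2\epsilon$. By Lemma \ref{lem:D}, two $R_n'$-partners of the same point of $X_n$ have $d$-distance less than $\epsilon$. Choose a Borel selection $f_n$ of $R_n'$ on its projection to $X_n$. Lusin's theorem gives a compact subset $S_n$ of this projection, with $\m_n(S_n)>1-2\epsilon$, on which $f_n$ is continuous. Then $\dis f_n\le\epsilon_n$ and
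\[
\pi_n\{(u,x):u\in S_n,\ d(f_n(u),x)<\epsilon\}>1-4\epsilon.
\]
Now let $\epsilon$ tend to zero sufficiently slowly with $n$. For the finitely many remaining $n$, let $S_n$ be a singleton.
\end{proof}

Fix numbers $\delta_n>\dis f_n$ with $\delta_n\to0$. We put $X_\infty:=S_\infty:=X$, $\tau_\infty:=\tau$, $\delta_\infty:=0$ and
\[
Z:=\bigsqcup_{n\in\N\cup\{\infty\}}X_n.
\]

\begin{lemma}\label{lem:topology}
There are a Polish topology on $Z$, sets $S_n\subseteq T_n\subseteq X_n$ and a map $f\colon\bigcup_{n\le\infty}T_n\to X$, equal to $f_n$ on $S_n$ for finite $n$ and to the identity on $X$, such that:
\begin{enumerate}[label=(\arabic*)]
\item every $X_n$, $n\le\infty$, keeps its topology, and $X_n$ is open and closed for finite $n$;
\item $\m_n\to\m$ weakly in $Z$;
\item $\dis(f|_{T_n})\le\delta_n$;
\item if $u_j\in X_{n_j}$ and $u_j\to x\in X$, then $n_j\to\infty$, $u_j\in T_{n_j}$ for large $j$, and $f(u_j)\to x$.
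\end{enumerate}
\end{lemma}

\begin{proof}
Embed $X$ as a closed subset of $\R^\N$, metrized by $d$, and extend $f_n$ to a continuous map $F_n\colon X_n\to\R^\N$ by Tietze's theorem. Let $d_n$ be a complete compatible metric on $X_n$, and $T_n:=\{u:d_n(u,S_n)<1\}$. For $u\in T_n$ let $f(u)$ be the image under $f_n$ of a point of $S_n$ nearest to $u$. Since $S_n$ is compact, after multiplying $d_n$ by a large constant we have (3) and $d(F_n,f)\le\delta_n$ on $T_n$.

On $Y:=\{*\}\sqcup\bigsqcup_{n\in\N}X_n$ put $h(*):=0$ and $h(u):=\delta_n+d_n(u,S_n)$ for $u\in X_n$. Define the distance of $u$ and $v$ to be $d_n(u,v)\wedge(h(u)+h(v))$ if both lie in the same $X_n$, and $h(u)+h(v)$ otherwise. As $h$ is $1$-Lipschitz and at least $\delta_n$ on $X_n$, this is a separable metric for which $X_n$ is open and closed and keeps its topology. It is complete: along a Cauchy sequence either $h\to0$, or the sequence is eventually $d_n$-Cauchy in one $X_n$.

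Identify $Z$ with the union of $\{*\}\times X$ and the graphs of the $F_n$ in $Y\times\R^\N$. The first set is closed, and the union of the graphs is relatively closed in an open set. So $Z$ is a $G_\delta$-set, hence Polish, and (1) holds. In the situation of (4) we may assume that all $n_j$ are finite; then $h(u_j)\to0$ and $F_{n_j}(u_j)\to x$, which gives the claim. Finally, (2) follows from Lemma \ref{lem:maps}, because $h=\delta_n$ and $F_n=f_n$ on $S_n$.
\end{proof}

It remains to define time separations between different summands. As in the gluing of Beran--Rott \cite{BR24}, we maximize over chains. Since our identifications are only approximate, each link pays a penalty, which blows up for short links in order to keep the result continuous. For finite $n$ let
\[
P_n(s):=\begin{cases}\delta_n+\delta_n/(s-\delta_n),&s>\delta_n,\\ \infty,&0\le s\le\delta_n,\end{cases}
\qquad k_n:=\tau_n-P_n\circ\tau_n.
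\]
The function $P_n$ is non-increasing and continuous with values in $[\delta_n,\infty]$, and $P_n\to0$ locally uniformly on $(0,\infty)$. Put $P_\infty:=0$, and let $k_\infty(x,y)$ be $0$ if $x=y$ and $-\infty$ otherwise. Finally, write $g_{nl}(s):=s-P_n(s)-P_l(s)$.

We set $\tau_Z:=\tau_n$ on $X_n\times X_n$. For $u\in X_n$ and $v\in X_l$ with $n\ne l$ we set
\begin{equation}\label{eq:glue}
\tau_Z(u,v):=0\vee\max_{c\in S_n,\,e\in S_l}\big[k_n(u,c)+g_{nl}(\tau(fc,fe))+k_l(e,v)\big].
\end{equation}
If $n=\infty$ only $c=u$ contributes, and if $l=\infty$ only $e=v$. So in all cases we maximize a continuous $[-\infty,\infty)$-valued function over a compact set, and $\tau_Z$ is finite and continuous on each $X_n\times X_l$. If \eqref{eq:glue} is positive, then a maximizer satisfies $fc\ll fe$, because at least one of $n,l$ is finite.

\begin{proposition}\label{prop:gluing}
$(Z,\tau_Z)$ is a Lorentzian space.
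\end{proposition}

\begin{proof}
\emph{Reverse triangle inequality.} Let $u\in X_n$, $v\in X_l$, $w\in X_r$ with $\tau_Z(u,v)>0$ and $\tau_Z(v,w)>0$. The case $n=l=r$ is clear.

Let $n=l\ne r$, and let $(c,e)$ be a maximizer for $(v,w)$. If $n$ is finite, then $u\ll v\ll c$, and monotonicity of $P_n$ yields $k_n(u,c)\ge\tau_n(u,v)+k_n(v,c)$. If $n=\infty$, then $u\ll v=c\ll fe$, and likewise $g_{nr}(\tau(u,fe))\ge\tau(u,v)+g_{nr}(\tau(v,fe))$. In both cases \eqref{eq:rti} follows. The case $n\ne l=r$ is symmetric.

Now let $l\notin\{n,r\}$, with maximizers $(c,e)$ for $(u,v)$ and $(c',e')$ for $(v,w)$. Put
\[
s:=\tau(fc,fe),\quad s':=\tau(fc',fe'),\quad s'':=\tau(fc,fe'),\quad b:=k_l(e,v)+k_l(v,c').
\]
If $l=\infty$, then $e=v=c'$ and $b=0$. If $l$ is finite, then $\tau_l(e,v)$ and $\tau_l(v,c')$ exceed $\delta_l$, so that
\[
\tau(fe,fc')\ge\tau_l(e,v)+\tau_l(v,c')-\delta_l>0\vee b.
\]
In both cases $s''\ge s+s'+(0\vee b)$. Since the penalties are non-negative and non-increasing,
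\begin{equation}\label{eq:chain}
\tau_Z(u,v)+\tau_Z(v,w)\le k_n(u,c)+g_{nr}(s'')+k_r(e',w).
\end{equation}
For $n\ne r$ the right-hand side is at most $\tau_Z(u,w)$ by definition, and for $n=r=\infty$ it equals $\tau(u,w)$. For $n=r<\infty$ we have $\tau_n(c,e')\ge s''-\delta_n>0$. Hence $u\ll c\ll e'\ll w$ in $X_n$, and the right-hand side of \eqref{eq:chain} is at most $\tau_n(u,c)+\tau_n(c,e')+\tau_n(e',w)\le\tau_n(u,w)$.

\emph{Upper semicontinuity.} We first show that
\begin{equation}\label{eq:project}
\tau_Z(u,v)\le\tau_Z(fu,v)\qquad\text{for }u\in T_n,\ v\in X_l,\ n\ne l.
\end{equation}
We may assume that $n$ is finite and $\tau_Z(u,v)>0$, with maximizer $(c,e)$. Then $\tau(fu,fc)\ge\tau_n(u,c)-\delta_n>0\vee k_n(u,c)$. Thus $\tau(fu,fe)\ge\tau(fc,fe)+(0\vee k_n(u,c))$, and
\[
\tau_Z(u,v)\le g_{\infty l}(\tau(fu,fe))+k_l(e,v)\le\tau_Z(fu,v).
\]
The analogue of \eqref{eq:project} in the second variable holds by symmetry.

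Let $u_j\to u$ and $v_j\to v$, where $u_j\in X_{n_j}$ and $v_j\in X_{l_j}$. If $u,v\notin X$, then $\tau_Z(u_j,v_j)\to\tau_Z(u,v)$ by Lemma \ref{lem:topology}(1). By symmetry we may assume $u\in X$, so that Lemma \ref{lem:topology}(4) applies to $u_j$. It suffices to argue along subsequences. If $n_j=l_j$ for all $j$, then $v\in X$, and convergence follows from Lemma \ref{lem:topology}(3). So we assume that $n_j\ne l_j$ for all $j$, and that each of these two sequences is either always finite or always infinite. We apply \eqref{eq:project} and, if $v\in X$, also its analogue. Together with continuity on products of summands, this gives
\[
\limsup_j\tau_Z(u_j,v_j)\le\tau_Z(u,v).
\]

\emph{Lower semicontinuity.} In the same situation, let $\tau_Z(u,v)>0$. Then $u$ has non-empty future in $X$. We claim that there are points $z\in X$ arbitrarily close to $u$ which admit $c_j\in S_{n_j}$ with
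\begin{equation}\label{eq:gate}
fc_j\to z,\qquad\liminf_jk_{n_j}(u_j,c_j)\ge0.
\end{equation}
If $n_j=\infty$, take $z=u$ and $c_j=u_j$. Otherwise take $z\in I^+(u)$ close to $u$ by \ref{G2}. By \ref{G1} and Lemma \ref{lem:maps} there are $c_j\in S_{n_j}$ with $fc_j\to z$. Then $\tau_{n_j}(u_j,c_j)\to\tau(u,z)>0$, so $k_{n_j}(u_j,c_j)$ has the same limit.

If $v\in X_l$ with $l$ finite, let $(u,e)$ be a maximizer for $(u,v)$. Testing \eqref{eq:glue} with $(c_j,e)$ gives, for $z$ close to $u$,
\[
\liminf_j\tau_Z(u_j,v_j)\ge g_{\infty l}(\tau(z,fe))+k_l(e,v),
\]
and the right-hand side tends to $\tau_Z(u,v)$ as $z\to u$. If $v\in X$, we also use the time-reversed form of \eqref{eq:gate}, with $z'$ close to $v$ and $e_j\in S_{l_j}$. Testing with $(c_j,e_j)$ gives the lower bound $\tau(z,z')$, which tends to $\tau(u,v)$.
\end{proof}

\subsection{Proofs of the results in Section \ref{sec:intro}}

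\begin{proof}[Proof of Theorems \ref{thm:distortion} and \ref{thm:box}]
Theorem \ref{thm:distortion} is Remark \ref{rem:hierarchy} together with Proposition \ref{prop:ID}. In Theorem \ref{thm:box}, (1) implies (2) by Propositions \ref{prop:ID} and \ref{prop:sufficient}, (2) trivially implies (3), and (3) implies (1) by Proposition \ref{prop:necessary}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $x,y$ belong to the set $X_0$ in \ref{G3}. By \ref{G1} and \ref{G2} we may let $z\to x$ within $I^-(x)$ in Definition \ref{def:pinned}, which gives $\tau_+(x,y)\le\tau(x,y)$. If $x\ll y$, letting $z\to x$ within $I^+(x)$ gives $\tau_-(x,y)\ge\tau(x,y)$; otherwise this is trivial. Hence $\X$ is pinned. So (I), (D) and (B) are equivalent by Theorem \ref{thm:box} and Remark \ref{rem:hierarchy}, and they follow from (E). Finally, (B) implies (E) by Lemma \ref{lem:topology} and Proposition \ref{prop:gluing}.
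\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
By Theorem \ref{thm:all} and its proof, all spaces are closed subsets of one Lorentzian space $Z$ in which $\m_n\to\m$. From here we follow the scheme of \cite[Section 3.3]{CM24}, with additional arguments because $Z$ has neither a causal relation nor any compactness property.

By \ref{G1}, every point of $X$ is a limit of points of $X_n$. In particular $\tau\le\Lambda:=\sup_n\sup\tau_n$. We write $\tau$ also for the bounded continuous function $\tau_Z\wedge\Lambda$, which extends all the given time separations. Entropies of measures on $X_n$ are taken relative to $\m_n$. We begin with two observations, which also hold along subsequences.

\smallskip
(a) \emph{Let $\gamma_n$ be causal couplings on $X_n$ that converge weakly to a probability $\gamma$ on $X\times X$ whose first marginal is absolutely continuous with respect to $\m$. Then $\gamma$ is causal.}

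It suffices to show $x\le y$ for $(x,y)\in\spt\gamma$ with $I^-(x)\ne\emptyset$. There are $u_n\le v_n$ in $X_n$ with $(u_n,v_n)\to(x,y)$. Let $z\in I^-(x)$, and take $z_n\in X_n$ with $z_n\to z$. For large $n$ we have $z_n\ll u_n\le v_n$, hence $\tau(z_n,v_n)\ge\tau(z_n,u_n)$. In the limit $\tau(z,y)\ge\tau(z,x)>0$, so $z\le y$. By \ref{G2} we may let $z\to x$, and closedness of $\le$ yields $x\le y$.

\smallskip
(b) \emph{Let $\gamma_n$ be probabilities on $X_n\times X_n$ that converge weakly to a timelike coupling. Then they can be replaced by timelike couplings with the same limit, without increasing the limit superior of the entropy of either marginal. If $\gamma_n$ is optimal between its marginals, then so is its replacement.}

Since $\{\tau>0\}$ is open, $\lambda_n:=\gamma_n(\tau>0)\to1$. For large $n$ we condition $\gamma_n$ on this set. Restriction preserves optimality. If $\mu_n$ is a marginal of $\gamma_n$ and $\mu_n'$ is the corresponding new marginal, then $\mu_n\ge\lambda_n\mu_n'$. Superadditivity of $t\log t$ and non-negativity of the entropy give
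\[
\Ent(\mu_n|\m_n)\ge\lambda_n\Ent(\mu_n'|\m_n)+\lambda_n\log\lambda_n+(1-\lambda_n)\log(1-\lambda_n),
\]
which proves (b).

\smallskip
Assume now that all $\X_n$ satisfy $\TCD$. Let $(\mu_0,\mu_1)$ be a pair on $X$ as in the definition of $\wTCD$, with optimal coupling $\gamma$, and put $\ell:=\ell_p(\mu_0,\mu_1)$. Choose couplings $\m(dx)Q_n(x,du)$ of $\m$ and $\m_n$ under which the distance of $x$ and $u$, for a fixed compatible metric on $Z$, tends to zero in probability. Since $\mu_0$ and $\mu_1$ are absolutely continuous,
\[
\gamma_n:=\int Q_n(x,\cdot)\otimes Q_n(y,\cdot)\,\gamma(dx,dy)\to\gamma.
\]
By Jensen's inequality, the marginals $\mu_0^n,\mu_1^n$ of $\gamma_n$ satisfy
\begin{equation}\label{eq:recovery}
\mu_i^n\to\mu_i,\qquad\limsup_n\Ent(\mu_i^n|\m_n)\le\Ent(\mu_i|\m),\qquad i=0,1.
\end{equation}
By (b) we may assume that $\gamma_n$ is timelike. Let $\beta_n$ be optimal for $(\mu_0^n,\mu_1^n)$. Along a subsequence $\beta_n\to\beta\in\cpl(\mu_0,\mu_1)$. This coupling is causal by (a), and $\int\tau^p\,d\beta\ge\lim_n\int\tau^p\,d\gamma_n=\ell^p$. So $\beta$ is optimal, and therefore timelike. Applying (b) to $\beta_n$, we obtain new pairs $(\mu_0^n,\mu_1^n)$ which satisfy \eqref{eq:recovery} and $\ell_p(\mu_0^n,\mu_1^n)\to\ell$, and which have timelike optimal couplings. By assumption these pairs are convex for large $n$, say with couplings $\alpha_n$ and geodesics $(\mu_t^n)$.

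For fixed $t\in(0,1)$, the function $\sigma_{1-t}$ is bounded away from zero on $(0,\Lambda]$. By \eqref{eq:tcd}, the entropies of $\mu_t^n$ are thus bounded in $n$. As $(\m_n)_n$ is tight, so is $(\mu_t^n)_n$. Fix a non-principal ultrafilter and let $\mu_t$ and $\alpha$ be the weak limits of $\mu_t^n$ and $\alpha_n$ along it. Any finitely many such limits are attained along a common subsequence, so (a) remains applicable.

By (a), $\alpha$ is causal, and $\int\tau^p\,d\alpha=\ell^p$. Hence $\alpha$ is optimal and timelike. Moreover $\|\tau\|_{L^2(\alpha_n)}\to\|\tau\|_{L^2(\alpha)}>0$. The relative entropy is jointly lower semicontinuous and the functions $\sigma_t$ are lower semicontinuous. Together with \eqref{eq:recovery}, this shows that \eqref{eq:tcd} passes to the limit. In particular, each $\mu_t$ with $t<1$ is absolutely continuous with respect to $\m$. Applying (a) to optimal couplings of $\mu_s^n$ and $\mu_t^n$, we find
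\[
\ell_p(\mu_s,\mu_t)\ge(t-s)\ell,\qquad0\le s<t\le1.
\]
The reverse triangle inequality for $\ell_p$ forces equality. Thus $(\mu_0,\mu_1)$ is convex.

For $\TMCP$, let $\mu_1=\delta_o$ and choose $o_n\in X_n$ with $o_n\to o$. Apply (b) to $\big(\int Q_n(x,\cdot)\,\mu_0(dx)\big)\otimes\delta_{o_n}$. This gives convex pairs $(\mu_0^n,\delta_{o_n})$ that satisfy \eqref{eq:recovery} for $i=0$ and $\ell_p(\mu_0^n,\delta_{o_n})\to\ell_p(\mu_0,\delta_o)$. The preceding two paragraphs apply to them, provided that the last term of \eqref{eq:tcd} also passes to the limit. If $\m(\{o\})=0$, then $U(\delta_o)=0$ and there is nothing to check. If $\m(\{o\})>0$, choose instead the following approximation of the inequality: we show that this case does not occur.

Indeed, the argument just given, with the last term of \eqref{eq:tcd} dropped, yields for every admissible pair $(\mu_0,\delta_y)$ a geodesic with
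\begin{equation}\label{eq:contract}
U(\mu_t)\ge\sigma_{1-t}(\theta)\,U(\mu_0).
\end{equation}
Suppose that $o$ is an atom of $\m$. By \ref{G3} there is $y\in I^+(o)$, and we apply \eqref{eq:contract} with $\mu_0=\delta_o$. The geodesic property and the equality case of the reverse Minkowski inequality show that $\mu_t$ is concentrated on
\[
B_t:=\{x:\tau(o,x)=t\,\tau(o,y)\}.
\]
By \eqref{eq:contract}, $\mu_t$ has finite entropy, so $\m(B_t)>0$ for every $t\in(0,1)$. This is impossible, as these uncountably many sets are disjoint.
\end{proof}

\begin{remark}\label{rem:lift}
Suppose in addition that causal diamonds in $X$ are compact, and that $y\le z$, $y\ne z$ implies $\tau(x,y)<\tau(x,z)$ for $x\ll y$ and $\tau(z,x)<\tau(y,x)$ for $z\ll x$. Both hold in globally hyperbolic spacetimes. Then the geodesics obtained above are represented by measures on continuous timelike geodesics, by the following standard argument.

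Glue optimal couplings along finite subsets of a countable dense set $T\subseteq[0,1]$ containing $0$ and $1$, and pass to the limit. This gives a $\le$-increasing process $(\xi_t)_{t\in T}$ with marginals $\mu_t$. Equality in the reverse Minkowski inequality shows that $(\xi_0,\xi_1)$ is optimal, hence timelike, and that $\tau(\xi_s,\xi_t)=(t-s)\tau(\xi_0,\xi_1)$ for $s<t$. If $y$ and $z$ are cluster points of a path as $s\to t$ with $s\le t$ and $s\ge t$ respectively, then $y\le z$, $\tau(\xi_0,y)=\tau(\xi_0,z)$ and $\tau(y,\xi_1)=\tau(z,\xi_1)$. Hence $y=z$, and the paths extend continuously to $[0,1]$. Since $T$ was arbitrary, $t\mapsto\mu_t$ is weakly continuous, so the extension has marginals $\mu_t$ at all times.
\end{remark}

\end{document}
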